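\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\prf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\T}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Ric}{\operatorname{Ric}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Curvature of the Takhtajan-Zograf metric on Teichm\"{u}ller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Teichm\"{u}ller space $\T=\T_{g,n}$ of genus $g$ surfaces with $n\ge1$ punctures has complex dimension $d=3g-3+n$. It carries two closely related K\"{a}hler metrics. On a harmonic Beltrami differential $\mu$, the Weil-Petersson (WP) metric and the Takhtajan-Zograf (TZ) metric take the values
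$$
g_{WP}(\mu)=\int|\mu|^2\,dA,\qquad g_{TZ}(\mu)=\int|\mu|^2\sum_pE_p\,dA,
$$
where $dA$ is hyperbolic area and $E_p$ is the Eisenstein series with exponent $2$ for the puncture $p$. The WP metric has negative sectional curvature \cite{Tr,Wchern}, and its completion is a $CAT(0)$ space \cite{DW,Wcomp,Yam}. It has been an open question whether the TZ metric is also negatively curved, and whether the negative of its Ricci form is again a metric; see the problems in K. Obitsu's survey \cite{Osurv}. We show that the first question has a negative answer whenever $d\ge2$, and that the second has a negative answer in all large genera.

L. Takhtajan and P. Zograf found their metric as the contribution of the cusps to the local index theorem \cite{TZ}. They proved that the term belonging to each puncture is already K\"{a}hler. L. Weng \cite{Weng} and S. Wolpert \cite{Wcusp} identified the K\"{a}hler forms with Chern forms of the cotangent lines at the punctures. Obitsu and Wolpert showed that the TZ metric of a boundary stratum is the first correction term in the tangential expansion of the WP metric \cite{OW}.

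Obitsu proved that the TZ metric is incomplete \cite{Oinc}, and he studied the limits of Eisenstein series under degeneration \cite{Oeis,Odeg}. Obitsu, W.-K. To and Weng estimated the metric near the compactification divisor \cite{OTW}. R. Melrose and X. Zhu established complete asymptotic expansions \cite{MZ}. The orders of growth that appear below are therefore not new. To our knowledge, however, the sign of the curvature has not been determined.

Our method comes from Wolpert's treatment of the WP completion \cite[Sec. 3]{Wcomp}, which refines work of H. Masur \cite{Mas}. One integrates a frame of regular $2$-differentials over a plumbing collar and inverts the resulting matrix. The outcome is an expansion of the metric along a stratum, with no control of derivatives, and the geometry is read from its leading term. For the plumbing parameter $t$ of a node, the leading normal term of the WP metric is $\pi^3|dt/t|^2(-\log|t|)^{-3}$. The coefficient $\pi^3$ is the same at every point of the stratum, so the metric is asymptotically a product.

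For the TZ metric, with $s$ a coordinate on the stratum, the same procedure gives (see Theorem \ref{expansion})
$$
g_{TZ}\Bigl(t\frac{\partial}{\partial t}\Bigr)=\frac{3\pi^4f(s)}{(-\log|t|)^4}\,(1+o(1)).
$$
The coefficient $f$ is a sum of scattering coefficients between the punctures and the two cusps of the node. Our main observation is that nonpositive bisectional curvature would make $\log f$ plurisubharmonic. Since $f$ is bounded and the moduli space of the stratum has a compactification, $f$ would then be constant (see Proposition \ref{compare}). In each dimension $d\ge2$ we exhibit a stratum on which $f$ is not constant. It follows that the TZ metric has positive bisectional curvature, and positive sectional curvature, at some point (see Theorem \ref{main}).

The argument tolerates a bounded change of the metric. If $g\ge1$ and $d\ge2$, or if $g=0$ and $n\ge8$, then no Hermitian metric bi-Lipschitz to the TZ metric has nonpositive bisectional curvature (see Theorem \ref{robust}). We also find that a component without punctures collapses to a small multiple of its own TZ metric. As a result the sectional curvature is unbounded above for $g\ge3$, and the Ricci curvature is unbounded above for all $g$ beyond a bound independent of $n$ (see Theorems \ref{unbounded} and \ref{ricci}). All of these statements hold with arbitrary nonnegative weights on the punctures. We do not decide the case $d=1$, or the sign of the holomorphic sectional curvature.

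Section 2 collects facts on Eisenstein series and curvature. The expansion is derived in Section 3, and its coefficient is studied in Section 4. The theorems on the sign of the curvature are in Section 5. Section 6 treats collapsing components.

\section{Preliminaries}

Punctures are labeled, and mapping classes fix the labels. We write $\Mbar$ for the Deligne-Mumford compactification of the moduli space, and $dh^2$ for the hyperbolic metric of a surface $R$. The cotangent space of $\T$ at $R$ is the space $Q(R)$ of integrable holomorphic quadratic differentials. Tangent vectors are represented by the harmonic Beltrami differentials $\overline{\Phi}(dh^2)^{-1}$, $\Phi\in Q(R)$. The value of $\phi\in Q(R)$ on this vector is $\int\phi\overline{\Phi}(dh^2)^{-1}$.

Each puncture $p$ has a neighborhood isometric to $\{y\ge1/2\}/\mathbb Z$ in the upper half-plane, and these neighborhoods are disjoint \cite{Bus}. We write $y_p$ for the height function. The Eisenstein series $E_p$ is the sum of the squares of the height functions of all lifts of the cusp. It is positive and satisfies $\Delta E_p=2E_p$. In a cusp $q$ it has the expansion \cite{Iw}
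$$
E_p=\delta_{pq}\,y_q^2+\varphi_{pq}\,y_q^{-1}+O(e^{-y_q}).
$$
Fix weights $a_p\ge0$, not all zero, and set
$$
E=\sum_pa_pE_p,\qquad g_{TZ}(\mu,\nu)=\int_R\mu\overline{\nu}\,E\,dA .
$$
This is a K\"{a}hler metric invariant under the mapping class group \cite{TZ}. We call it the TZ metric for every choice of weights, and abbreviate $g_{TZ}(\mu,\mu)$ to $g_{TZ}(\mu)$.

On a noded surface we give the cusps of the nodes weight zero and define $E$ on each component separately. Thus $E=0$ on a component having no puncture of positive weight, and $E>0$ on every other component. For a cusp $q$ of weight zero let
$$
f_q=\sum_pa_p\varphi_{pq},
$$
summed over the punctures on the component of $q$. The mean of $E$ over the horocycle $y_q=y$ is $f_q/y$.

We use three standard facts about the operator $\Delta-2$ on a hyperbolic surface of finite area.
\begin{enumerate}
\item[(E1)] A bounded smooth function $h$ satisfies $2\sup|h|\le\sup|(\Delta-2)h|$. In particular a bounded solution of $\Delta h=2h$ vanishes. This is the maximum principle for complete surfaces.
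\item[(E2)] The values of a positive solution at two points within unit distance have ratio bounded by a universal constant. This is Harnack's inequality.
\item[(E3)] In a cusp a positive solution has the form $\alpha y^2+\beta y^{-1}+O(e^{-y})$. Indeed by (E2) it is bounded by a multiple of its horocyclic mean, which excludes the growing Fourier modes.
\end{enumerate}

When surfaces converge in $\Mbar$, their hyperbolic metrics converge smoothly on compact sets that avoid the nodes and punctures \cite{Bers,Whyp}. The functions $y_p$ are determined by the injectivity radius, so they converge as well.

\begin{lemma}\label{eis}
The function $E$ is bounded by $C\max a_p$ outside the regions $\{y_p\ge1\}$ of the punctures of positive weight, and by $C(1+y_p^2)\max a_p$ inside them. The constant $C$ is universal. If $R_k\to R_\infty$ in $\Mbar$, then the series $E$ of $R_k$ converge locally uniformly to the series $E$ of $R_\infty$. For a puncture $q$ of weight zero, $f_q$ is a bounded continuous function on $\Mbar$.
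\end{lemma}

\prf Choose a smooth function $\chi$ equal to $0$ near $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put $P=\sum a_p\chi(y_p)y_p^2$. On each surface $E-P$ is bounded, by the expansion at the cusps. Furthermore $|(\Delta-2)P|\le C\max a_p$. By (E1) we have $|E-P|\le C\max a_p$, which gives the bounds.

By elliptic estimates, every subsequence of the series of $R_k$ has a further subsequence converging to a solution $h$ on $R_\infty$ with $h-P$ bounded. The difference between $h$ and the series of $R_\infty$ is a bounded solution, so it vanishes. The last assertion follows because $f_q$ is the mean of $E$ over $y_q=1$. \eop

For a Hermitian metric $N$ with Chern curvature tensor $\mathcal R$, the bisectional curvature is $H(v,w)=\mathcal R(v,\overline v,w,\overline w)/N(v)N(w)$. Let $\gamma(\zeta)$ be a holomorphic disc, and let $v(\zeta)$ be a nowhere vanishing holomorphic vector field along $\gamma$. Then
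\begin{equation}\label{bisec}
\frac{\partial^2}{\partial\zeta\,\partial\overline\zeta}\log N(v)\ \ge\ -H(v,\gamma')\,N(\gamma'),
\end{equation}
with equality at a point where the covariant derivative of $v$ vanishes. Hence $H\le0$ if and only if all the functions $\log N(v)$ are subharmonic.

For a K\"{a}hler metric, with the determinant taken in a holomorphic frame,
\begin{equation}\label{ric}
\frac{\partial^2}{\partial\zeta\,\partial\overline\zeta}\log\det N=-\Ric(\gamma',\overline{\gamma'}).
\end{equation}
In the K\"{a}hler case the Bianchi identity expresses $H$ as a combination of two sectional curvatures with bounded nonnegative coefficients. So if $H$ is somewhere positive, or is unbounded above, the same holds for the sectional curvature.

We also need two properties of plurisubharmonic functions \cite[Chap. I]{Dem}. First, the class is closed under locally uniform limits, under decreasing limits, and under the upper semicontinuous regularization of the supremum of a locally bounded family. Second, a plurisubharmonic function that is bounded above extends across a divisor. The second property has the following consequence.
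\begin{enumerate}
\item[(L)] A plurisubharmonic function on a Teichm\"{u}ller space, or on a product of such spaces, is constant if it is bounded above and invariant under the mapping class groups.
\end{enumerate}
Indeed, the function extends across the divisor in each local manifold cover of the compactified moduli space. That space is compact and connected, so the maximum principle applies.

\section{Expansion of the TZ metric at a node}\label{secexp}

Let $R_0$ be a stable surface with exactly one node. Removing the node creates two cusps $q$ and $q'$. Let $\St$ be the Teichm\"{u}ller space of the resulting surface; it is a product of two factors when the node separates. We call $\St$ a {\em stratum} and define on it
$$
f=f_q+f_{q'}.
$$
Every component contains $q$ or $q'$, so $f$ is positive. By Lemma \ref{eis} it is bounded and continuous.

We recall the holomorphic plumbing coordinates; see \cite[Secs. 5, 7]{Mas} and \cite{Wnodal}. There is a holomorphic family $R_{s,t}$ over a polydisc $U\times\{|t|<t_0\}$, with $R_{0,0}=R_0$, which forms a local manifold cover of $\Mbar$. The parameter $s=(s_1,\dots,s_{d-1})$ is a coordinate on $\St$, chosen compatibly with the product structure. The surface $R_{s,t}$ contains the plumbing region $\{zw=t,\ |z|,|w|<1\}$. At $t=0$ the cusp $q$ lies in the $z$-disc and $q'$ lies in the $w$-disc. For $t\ne0$ the pair $(s,\log t)$ is a local coordinate on $\T$.

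The forms
$$
\phi_0=-\pi\,dt/t,\qquad \phi_j=ds_j\quad(1\le j\le d-1)
$$
are represented by regular $2$-differentials depending holomorphically on $(s,t)$, including at $t=0$. In the plumbing region $\phi_b=F_b(z,w,s)(dz/z)^2$, where $F_b$ is holomorphic and
\begin{equation}\label{res}
F_0(0,0,s)=1,\qquad F_j(0,0,s)=0\quad(j\ge1).
\end{equation}
At $t=0$ the $\phi_j$ with $j\ge1$ are the coordinate differentials of $\St$. When the node separates, each is supported on one component.

From now on $u=-\log|t|$. Limits and $O$-terms refer to $t\to0$ and are uniform for $s$ in compact subsets of $U$. It suffices to verify such statements along sequences $(s_k,t_k)\to(s,0)$.

Let $\ell$ be the length of the short geodesic of $R_{s,t}$. The associated annular cover is
$$
\{\xi=x+i\theta\mid 0<\theta<\pi\}/\ell\mathbb Z,\qquad dh^2=\csc^2\theta\,|d\xi|^2,
$$
which we orient so that small values of $\theta$ lie on the side of $q$. Put
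$$
y=\theta/\ell,\qquad y'=(\pi-\theta)/\ell,\qquad Z=e^{2\pi i\xi/\ell},\qquad W=e^{-2\pi^2/\ell}/Z .
$$
Then $|Z|=e^{-2\pi y}$ and $|W|=e^{-2\pi y'}$. Comparison of injectivity radii shows that $y$ and $y'$ converge to $y_q$ and $y_{q'}$.

Fix $y_0\ge2$ so large that, for small $t$, the two circles $y=y_0-1$ and $y'=y_0-1$ lie in $\{|z|,|w|<1/2\}$. The annulus between them then lies there too. We call $\Col=\{y,y'\ge y_0\}$ the {\em collar} and write $\epsilon=|Z|+|W|$.

\begin{lemma}\label{collar}
We have $2\pi^2/\ell=u+O(1)$. On $\Col$ the ratios $|z/Z|$ and $|w/W|$ are bounded above and below, and
$$
\phi_b=F_b\cdot(1+O(\epsilon))\,(dZ/Z)^2 .
$$
\end{lemma}

\prf The functions $z$ and $Z$ have the same winding number. So $k=\log(z/Z)$ is single-valued and holomorphic on $\{y,y'\ge y_0-1\}$. On the circle $y=y_0-1$ its real part is bounded, by convergence to a horocycle. On the circle $y'=y_0-1$ we have
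$$
\operatorname{Re}k=2\pi^2/\ell-u+\log|W/w|,
$$
and the last term is bounded for the same reason. The means of $\operatorname{Re}k$ over the two circles are equal, which proves the first assertion.

The maximum principle now bounds $\operatorname{Re}k$ on the whole annulus, which proves the second. In the Laurent series $k=k_0+\sum_{m\ge1}(k_mZ^m+k_{-m}W^m)$, the bounds on the two circles give $|k_{\pm m}|\le Ce^{2\pi m(y_0-1)}$. Hence $Z\,dk/dZ=O(\epsilon)$ on $\Col$. Since $dz/z=(1+Z\,dk/dZ)\,dZ/Z$, the last assertion follows. \eop

Define the Hermitian matrices
$$
G_{bc}=\int\phi_b\overline{\phi_c}\,(dh^2)^{-1},\qquad M_{bc}=\int\phi_b\overline{\phi_c}\,E\,(dh^2)^{-1}.
$$
A tangent vector with components $v^b=\phi_b(v)$ is represented by $\overline\Phi(dh^2)^{-1}$, where $\Phi=\sum\overline{c_b}\,\phi_b$ and $c=G^{-1}v$. Therefore
\begin{equation}\label{metric}
g_{TZ}(v)=c^*Mc=v^*G^{-1}MG^{-1}v .
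\end{equation}
Let $G^0$ and $M^0$ denote the corresponding matrices of $R_{s,0}$, with indices $1,\dots,d-1$.

\begin{proposition}\label{matrices}
For $j,k\ge1$ the entries satisfy
$$
\begin{array}{lll}
G_{00}=8\pi^5\ell^{-3}+O(1),\quad & G_{0j}=O(1),\quad & G_{jk}\to G^0_{jk},\\[4pt]
M_{00}=12\pi^4\ell^{-2}(f+o(1)),\quad & M_{0j}=O(1), & M_{jk}\to M^0_{jk}.
\end{array}
$$
\end{proposition}

\prf On compact subsets of $R_{s,0}$ that avoid the cusps, the integrands converge by Lemma \ref{eis}. At a puncture $p$ the Schwarz lemma bounds the hyperbolic norm of $\phi_b$ by $Cy_p^2e^{-2\pi y_p}$, while $E\le Cy_p^2$. So the contributions from outside $\Col$ converge.

On $\Col$ the square of $(dZ/Z)^2$ gives the measure
$$
dm=(2\pi/\ell)^4\sin^2\theta\,dx\,d\theta .
$$
After integration in $x$, this measure is at most $16\pi^4y^2\,dy$, and also at most $16\pi^4y'^2\,dy'$. Hence $\int_\Col\epsilon\,dm=O(1)$, and the part of this integral coming from $y,y'\ge y_1$ is uniformly small for large $y_1$.

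By (\ref{res}) and Lemma \ref{collar}, the coefficient of $(dZ/Z)^2$ is $1+O(\epsilon)$ for $\phi_0$ and is $O(\epsilon)$ for $\phi_j$. The function $E$ is bounded on $\Col$. This proves the assertions for all entries with an index $j\ge1$. It also gives
$$
G_{00}=\int_\Col dm+O(1)=8\pi^5\ell^{-3}+O(1),\qquad M_{00}=\int_\Col E\,dm+O(1).
$$

Let $\overline E(\theta)$ be the mean of $E$ in $x$. It satisfies $\sin^2\theta\,\overline E''=2\overline E$, so
\begin{equation}\label{mean}
\overline E(\theta)=A\,\psi(\pi-\theta)+A'\psi(\theta),\qquad \psi(\theta)=1-\theta\cot\theta .
\end{equation}
For fixed $y$ we have
\begin{equation}\label{psi}
\ell^{-2}\psi(\ell y)\to y^2/3,\qquad \ell\,\psi(\pi-\ell y)\to\pi/y .
\end{equation}
By Lemma \ref{eis}, the values of $\overline E$ at $y=y_0$ and at $y'=y_0$ tend to $f_q/y_0$ and $f_{q'}/y_0$. Solving these two linear conditions gives
\begin{equation}\label{AA}
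A=\frac{\ell}{\pi}(f_q+o(1)),\qquad A'=\frac{\ell}{\pi}(f_{q'}+o(1)).
\end{equation}
Now $\int_0^\pi\psi\sin^2\theta\,d\theta=3\pi/4$, and the two omitted intervals of length $\ell y_0$ change this integral by $O(\ell^2)$. Thus
$$
\int_\Col E\,dm=16\pi^4\ell^{-3}\,(A+A')\Bigl(\frac{3\pi}{4}+O(\ell^2)\Bigr)=12\pi^4\ell^{-2}(f+o(1)),
$$
as required. \eop

\begin{theorem}\label{expansion}
Locally uniformly in $s$,
$$
g_{TZ}\Bigl(t\frac{\partial}{\partial t}\Bigr)=\frac{3\pi^4f(s)}{u^4}\,(1+o(1)).
$$
The coefficients $g_{TZ}(\partial/\partial s_j,\partial/\partial s_k)$ converge to those of the form $\int\mu\overline\nu\,E\,dA$ on $R_{s,0}$. In particular they are bounded.
\end{theorem}

\prf Let $G'$ be the block of $G$ with indices $j,k\ge1$. It converges to the positive definite matrix $G^0$. Inverting $G$ by blocks gives
\begin{equation}\label{inverse}
\begin{split}
&(G^{-1})_{00}=G_{00}^{-1}(1+O(\ell^3)),\qquad (G^{-1})_{j0}=O(\ell^3),\\
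&(G^{-1})_{jk}=(G'^{-1})_{jk}+O(\ell^3).
\end{split}
\end{equation}
The vector $t\,\partial/\partial t$ has components $(-\pi,0,\dots,0)$. By (\ref{metric}) and Proposition \ref{matrices},
$$
g_{TZ}\Bigl(t\frac{\partial}{\partial t}\Bigr)=\pi^2\frac{M_{00}}{G_{00}^2}(1+O(\ell^3))+O(\ell^6)=\frac{3\ell^4}{16\pi^4}(f+o(1)).
$$
Substituting $\ell=2\pi^2u^{-1}(1+o(1))$ gives the first assertion.

For $\partial/\partial s_j$ the component $c_0$ is $O(\ell^3)$, so its contribution to (\ref{metric}) tends to zero. The remaining terms converge to the entries of $(G^0)^{-1}M^0(G^0)^{-1}$. \eop

With $E$ replaced by $1$, the calculation gives $\pi^2(G^{-1})_{00}=\pi^3u^{-3}(1+o(1))$. This agrees with the WP expansion of \cite{Wcomp}.

\section{The normal coefficient on a stratum}

We first show that a sign for the curvature limits the variation of $f$. The comparison metric is not assumed to be K\"{a}hler or invariant.

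\begin{proposition}\label{compare}
Let $N$ be a Hermitian metric on $\T$ with nonpositive bisectional curvature, and suppose that $K^{-1}g_{TZ}\le N\le Kg_{TZ}$. Then on every stratum
$$
\sup f\le K^2\inf f .
$$
\end{proposition}

\prf Choose plumbing coordinates at a point of $\St$. For fixed $t\ne0$, each choice of marking lifts the slice $U\times\{t\}$ to $\T$. Along a lift, $t\,\partial/\partial t$ is a holomorphic vector field and $u$ is constant. By (\ref{bisec}) the function
\begin{equation}\label{family}
s\longmapsto\log\Bigl(\frac{u^4}{3\pi^4}\,N\Bigl(t\frac{\partial}{\partial t}\Bigr)\Bigr)
\end{equation}
is plurisubharmonic. By Theorem \ref{expansion} it differs from $\log f$ by at most $\log K+o(1)$. This estimate is uniform over the lifts, because $g_{TZ}$ is invariant.

Let $\Psi_r$ be the regularized supremum of the functions (\ref{family}) over all $0<|t|<r$ and all lifts. As $r\to0$, the functions $\Psi_r$ decrease to a plurisubharmonic function $\Psi$ with
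\begin{equation}\label{near}
|\Psi-\log f|\le\log K .
\end{equation}
Equivalently, $\Psi(s)$ is the upper limit of (\ref{family}), over all lifts, as the point of the local manifold cover tends to $(s,0)$.

We check that $\Psi(s)$ depends only on the isomorphism class of the noded surface. Let $(\hat s,\hat t)$ be a second system of plumbing coordinates near the same surface. The change of coordinates is holomorphic, and $\hat t/t$ is nowhere zero. So $\hat u/u\to1$ and
$$
t\frac{\partial}{\partial t}=(1+O(|t|))\,\hat t\frac{\partial}{\partial\hat t}+\sum_jO(|t|)\frac{\partial}{\partial\hat s_j}.
$$
By Theorem \ref{expansion}, the first term on the right has $N$-norm comparable to $u^{-2}$, while the sum has $N$-norm $O(|t|)$. The two upper limits therefore agree.

Thus $\Psi$ is a plurisubharmonic function on $\St$, invariant under the mapping class groups of the components. It is bounded above, by (\ref{near}) and Lemma \ref{eis}. By (L) it is constant, and (\ref{near}) gives the conclusion. \eop

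To see that $f$ does vary, we degenerate the surfaces of the stratum further.

\begin{proposition}\label{vary}
Suppose that $d\ge2$. Then there is a stratum on which $f$ is not constant. If $g\ge1$, or if $g=0$ and $n\ge8$, there is a stratum on which $\inf f=0$.
\end{proposition}

\prf Suppose first that $g\ge1$, and take a nonseparating node. The surfaces of $\St$ have type $(g-1,n+2)$. Consider a simple closed curve enclosing exactly $q$ and $q'$. Its other side has type $(g-1,n+1)$, which is stable because $2g+n>3$. Pinch this curve. In the limit $q$ and $q'$ lie on a thrice-punctured sphere with no positive weight. By Lemma \ref{eis}, $f$ tends to zero.

Now let $g=0$. Suppose that the component of $q$ contains at least four of the original punctures. Then $q$ lies in a pair of pants whose other two boundaries are essential curves. Pinching these two curves makes $f_q$ tend to zero. For $n\ge8$ we choose a node with at least four punctures on each side and pinch on both components. This gives $\inf f=0$.

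For $5\le n\le7$ choose a node cutting off two punctures, in such a way that the larger component contains a puncture of positive weight. Let $q$ lie on the larger component. The other component is rigid, so $f_{q'}$ is constant, and $f_q$ is positive. For $n=6,7$ we have just seen that $\inf f_q=0$. Hence $f$ is not constant.

For $n=5$ the larger component has punctures $q,p_1,p_2,p_3$. Number them so that $a_1>0$ is the largest of the three weights. We compare two explicit values of $f_q$.

For $L=2,3$ the principal congruence subgroup $\Gamma(L)$ uniformizes a sphere with $L+1$ cusps. The cusps have width $L$, and the modular group permutes them doubly transitively. So $\varphi_{pq}$ has a single value $\varphi_L$ for all $p\ne q$. With $q=\infty$, and with $\tau$ in the upper half-plane,
$$
\sum_{p\ne q}E_p(\tau)=L^{-2}\sum_{\substack{c\ge1\\ L\nmid c}}\ \sum_{(c,e)=1}\frac{(\operatorname{Im}\tau)^2}{|c\tau+e|^4}.
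$$
The mean of the inner sum over $\operatorname{Re}\tau$ is $\pi\,\mathrm{eu}(c)/(2c^4\operatorname{Im}\tau)$, where $\mathrm{eu}$ is Euler's totient function. Since $\operatorname{Im}\tau=Ly_q$ and there are $L$ cusps other than $q$, we find
$$
\varphi_L=\frac{\pi}{2L^4}\sum_{L\nmid c}\frac{\mathrm{eu}(c)}{c^4}.
$$
It follows that
$$
3\varphi_3\le\frac{\pi\,\zeta(3)}{54}<\frac{\pi}{32}\le\varphi_2 .
$$
At the surface uniformized by $\Gamma(3)$ we have $f_q\le3a_1\varphi_3$. As the curve enclosing $q$ and $p_1$ is pinched, $f_q$ tends to $a_1\varphi_2$ by Lemma \ref{eis}. So $f$ is not constant. \eop

\section{Applications}

\begin{theorem}\label{main}
For $n\ge1$ and $3g-3+n\ge2$, the TZ metric has positive holomorphic bisectional curvature at some point of $\T_{g,n}$. In particular it has positive sectional curvature at some point.
\end{theorem}

\prf Suppose that the bisectional curvature is everywhere nonpositive. Proposition \ref{compare}, with $N=g_{TZ}$ and $K=1$, shows that $f$ is constant on every stratum. This contradicts Proposition \ref{vary}. The statement about sectional curvature follows since the metric is K\"{a}hler. \eop

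In most cases the positive curvature cannot be removed by a bounded modification.

\begin{theorem}\label{robust}
Let $n\ge1$. Suppose that $g\ge1$ and $3g-3+n\ge2$, or that $g=0$ and $n\ge8$. Then no Hermitian metric on $\T_{g,n}$ that is bi-Lipschitz to the TZ metric has nonpositive bisectional curvature. In particular no such K\"{a}hler metric has nonpositive sectional curvature.
\end{theorem}

\prf By Proposition \ref{vary} there is a stratum on which $f$ is positive with infimum zero. On this stratum the conclusion of Proposition \ref{compare} fails for every $K$. \eop

A Riemannian manifold that is locally $CAT(\kappa)$ has sectional curvature at most $\kappa$ \cite[Chap. II.1, Thm. 1A.6]{BH}. Small balls of $\T$ are also balls of its metric completion. Theorem \ref{main} therefore gives the following contrast with the WP metric.

\begin{corollary}\label{notcat}
For $n\ge1$ and $3g-3+n\ge2$, the TZ completion of $\T_{g,n}$ is not a $CAT(0)$ space.
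\end{corollary}

\section{The collapse of a component without punctures}

We now take a separating node with all the punctures on one side. Let $X$ be the component containing the punctures and the cusp $q$. Let $Y$ be the other component. It has genus $h\ge1$ and the single cusp $q'$.

Write $s=(s',s'')$, where $s'$ is the coordinate for $X$ and $s''$ is the coordinate for $Y$. Here $f=f_q$ depends only on $s'$. Let $g_X$ be the TZ metric for $X$, with weight zero at $q$. Let $g_Y$ be the TZ metric of $\T_{h,1}$, with weight one at $q'$.

The series $E$ tends to zero on $Y$, and we need its exact rate. Limits of this kind were studied in \cite{Oeis,Odeg}.

\begin{lemma}\label{far}
On compact subsets of $Y$ we have $\ell^{-3}E\to(f/3\pi)E_{q'}$. On the part $\theta\ge\pi/2$ of the collar we have $E\le C\ell^3y'^2$.
\end{lemma}

\prf Let $\lambda$ be the mean of $E$ over the circle $y'=y_0$. By (E2), the functions $E/\lambda$ are locally bounded above and below on $Y$. Pass to a subsequence along which they converge to a positive solution $\widetilde E$. By (E3) there is a constant $\alpha$ for which $\widetilde E-\alpha E_{q'}$ is bounded. By (E1) we have $\widetilde E=\alpha E_{q'}$, and so $\alpha>0$.

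Formula (\ref{mean}) can be written as
$$
\frac{\overline E}{\lambda}=\frac{A\ell^2}{\lambda}\cdot\ell^{-2}\psi(\ell y')+\frac{A'}{\ell\lambda}\cdot\ell\,\psi(\pi-\ell y').
$$
By (\ref{psi}) the two functions of $y'$ converge to the independent functions $y'^2/3$ and $\pi/y'$. Their coefficients must therefore converge. In particular $A\ell^2/3\lambda\to\alpha$, and $A'/\ell\lambda$ is bounded.

Together with (\ref{AA}), this shows that $\ell^{-3}\lambda\to f/3\pi\alpha$ and $A'=O(\ell^4)$. Hence $\ell^{-3}E\to(f/3\pi)E_{q'}$, a limit that does not depend on the subsequence. For $\theta\ge\pi/2$, formula (\ref{mean}) now gives $\overline E\le C\ell^3y'^2$. The circles of the collar have length at most one, so (E2) gives the same bound for $E$. \eop

\begin{theorem}\label{collapse}
Put $\delta=8\pi^5/3u^3$ and $m=3h-2$. Locally uniformly in $s$,
\begin{equation}\label{farmetric}
\frac{1}{\delta f}\,g_{TZ}\Bigl(\frac{\partial}{\partial s''_j},\frac{\partial}{\partial s''_k}\Bigr)\longrightarrow g_Y\Bigl(\frac{\partial}{\partial s''_j},\frac{\partial}{\partial s''_k}\Bigr).
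\end{equation}
In the frame $(t\,\partial/\partial t,\partial/\partial s',\partial/\partial s'')$ the determinant satisfies
\begin{equation}\label{det}
\det g_{TZ}=3\pi^4u^{-4}\,\delta^m f^{m+1}\,\det g_X\,\det g_Y\,(1+o(1)).
\end{equation}
\end{theorem}

\prf Let $i$ denote an index belonging to $X$, and let $j,k$ denote indices belonging to $Y$. Write $G^X,M^X$ and $G^Y,M^Y$ for the matrices that define $g_X$ and $g_Y$ through (\ref{metric}).

At $t=0$ the differential $\phi_j$ vanishes on $X$. So $|F_j|\le C|w|$, and $\phi_j=O(|t|)$ on the side of $X$ outside the collar. By Lemma \ref{collar}, $|w|=O(|t|^{1/2})$ on the half $\theta\le\pi/2$ of the collar. Hence the whole side of the short geodesic that contains $X$ contributes $O(|t|^{1/2}\ell^{-3})$ to any entry of $G$ or $M$ with an index $j$. This quantity is smaller than every power of $\ell$. The symmetric statement holds for an index $i$ and the side that contains $Y$.

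On the side of $Y$ we apply Lemma \ref{far} and dominated convergence, as in the proof of Proposition \ref{matrices}. Noting that $\ell^3/3\pi=\delta(1+o(1))$, we obtain
$$
\frac{M_{jk}}{\delta f}\to M^Y_{jk},\qquad M_{0j}=O(\ell^3),\qquad G_{ij},\ M_{ij}=O(|t|^{1/2}\ell^{-3}).
$$

Consider the vector $c$ of (\ref{metric}) for $\partial/\partial s_j''$. By (\ref{inverse}), its components $c_0$ and $c_i$ are $O(\ell^3)$. Its remaining components converge to the $j$-th column of $(G^Y)^{-1}$. In the norm defined by $M$, the component $c_0$ has length $O(\ell^2)$ and the components $c_i$ have length $O(\ell^3)$. Both lengths are $o(\ell^{3/2})$, which proves (\ref{farmetric}).

For the determinant, multiply the rows and columns of $M$ with indices $0$, $i$ and $j$ by $\ell$, $1$ and $\ell^{-3/2}$ respectively. The diagonal blocks then converge to positive definite matrices, and the other blocks tend to zero. Hence
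$$
\det M=M_{00}\,\det M^X\,(\delta f)^m\det M^Y\,(1+o(1)).
$$
In the same way $\det G=G_{00}\det G^X\det G^Y(1+o(1))$. By (\ref{metric}) we have $\det g_{TZ}=\pi^2\det M/(\det G)^2$, and (\ref{det}) follows. \eop

Collapsing a component magnifies any positive curvature of $g_Y$.

\begin{theorem}\label{unbounded}
For $g\ge3$ and $n\ge1$, the bisectional and sectional curvatures of the TZ metric are unbounded above. The TZ completion is not a $CAT(\kappa)$ space for any $\kappa$.
\end{theorem}

\prf Suppose that $H\le C$ for some $C\ge0$. Take $X$ of genus one and $Y$ of genus $h=g-1\ge2$. Fix $s'$. Let $\gamma(\zeta)$ be a small holomorphic disc in the coordinate $s''$, and let $v=\sum v^j(\zeta)\,\partial/\partial s_j''$ be a nowhere vanishing holomorphic vector field along it.

For each fixed $t\ne0$ we regard $\gamma$ as a disc in $\T$. By (\ref{bisec}) and (\ref{farmetric}),
$$
\frac{\partial^2}{\partial\zeta\,\partial\overline\zeta}\log\frac{g_{TZ}(v)}{\delta f}\ \ge\ -C\,g_{TZ}(\gamma')=O(\delta).
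$$
As $t\to0$, the functions $\log(g_{TZ}(v)/\delta f)$ converge uniformly to $\log g_Y(v)$, and the lower bound tends to zero. So $\log g_Y(v)$ is subharmonic.

Since $\gamma$ and $v$ are arbitrary, $g_Y$ has nonpositive bisectional curvature on $\T_{h,1}$. This contradicts Theorem \ref{main}. The statement about the completion follows as for Corollary \ref{notcat}. \eop

In (\ref{det}) the exponent of $f$ grows with the genus of $Y$. For large genus this factor controls the sign of the Ricci curvature in the directions of $X$.

\begin{theorem}\label{ricci}
There is a number $g_0$ such that, for all $g\ge g_0$ and all $n\ge1$, the Ricci curvature of the TZ metric on $\T_{g,n}$ is unbounded above. In particular the negative of the Ricci form is not a metric.
\end{theorem}

\prf We first show that for large $h$ the Ricci curvature on $\T_{h,1}$ is somewhere positive. Suppose that it is nonpositive, with $h\ge2$. Apply Theorem \ref{collapse} with $X$ of type $(1,2)$ and with the other component of genus $h-1$, so that $m+1=3h-4$.

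By (\ref{ric}), $\log\det g_{TZ}$ is plurisubharmonic in $s'$ for fixed $s''$ and $t$. Subtract the terms of (\ref{det}) that do not depend on $s'$, and let $t\to0$. We find that
\begin{equation}\label{sum}
\log\det g_X+(3h-4)\log f
\end{equation}
is plurisubharmonic in every holomorphic chart of $\T_{1,2}$. Neither $g_X$ nor $f$ depends on $h$.

Pinch two curves so that the two cusps of $X$ lie on different thrice-punctured spheres. By Lemma \ref{eis}, $f$ tends to zero. Thus $\log f$ is bounded above, invariant and not constant. By (L) it is not plurisubharmonic. So there is a holomorphic disc in a chart on which $\log f$ at the center exceeds its mean over the boundary. On this disc the function (\ref{sum}) violates the mean value inequality once $h\ge h_0$, for some $h_0$. This proves the first claim.

Now let $g\ge g_0=h_0+1$ and $n\ge1$, and suppose that $\Ric\le C\,g_{TZ}$ on $\T_{g,n}$ for some $C\ge0$. Take $X$ of genus one and $Y$ of genus $g-1$. For a disc $\gamma$ in the coordinate $s''$, formulas (\ref{ric}) and (\ref{farmetric}) give
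$$
\frac{\partial^2}{\partial\zeta\,\partial\overline\zeta}\log\det g_{TZ}\ \ge\ -C\,g_{TZ}(\gamma')=O(\delta).
$$
In the leading term of (\ref{det}), every factor except $\det g_Y$ is constant along $\gamma$. Letting $t\to0$, we conclude that $\log\det g_Y$ is subharmonic along $\gamma$. Hence $g_Y$ has nonpositive Ricci curvature on $\T_{g-1,1}$, contrary to the first claim. \eop

\end{document}
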